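\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,natbib,algorithm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\h}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\slb}{\Delta_{max,slb}}
\allowdisplaybreaks

\title{Sharp tests and bounds for multiarm trials with general outcomes under truncation by death}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the outcome of a multiarm trial exists only for survivors, average treatment effects within principal strata are not identified. Wang, Richardson and Zhou (2017) gave a sharp test of the hypothesis that all these effects vanish, for a binary outcome, monotone survival and a known observed data distribution. We characterize the observable content of this hypothesis for real outcomes under any partial monotonicity assumption, including none. For bounded outcomes this yields a sharp test that is valid in finite samples and is computed by a linear program of polynomial size. Under full monotonicity we also find the sharp lower bound on the largest effect in closed form, as a maximum over chains of arms of weighted sums of trimming bounds, and give a confidence bound that attains the minimax rate. Without monotonicity a margin for the largest effect can still be checked by linear programming, but for general partial orders the problem is NP-hard.
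\end{abstract}

\section{Introduction}

Many trials that compare several doses of a treatment have an endpoint that exists for only some participants. Quality of life is recorded for patients who remain alive, and viral load in a vaccine trial is recorded for those who become infected \citep{robins,hudgens}. Treatment may change who belongs to this group of ``survivors,'' so a comparison of the recorded outcomes is not causal. The usual remedy is to compare arms within principal strata, the groups of subjects who would survive under the same arms \citep{frangakis}. With two arms, sharp bounds on the resulting average effect are obtained by trimming the observed outcome distributions \citep{horowitz,zhang,imai,lee}.

With more arms there are many contrasts, and \citet{wang} showed that analysing them jointly can reveal an effect that no separate analysis detects. Their main theorem is that a step-down procedure is sharp for the global null of no average effect in any stratum. They also expressed the sharp lower bound on the largest effect as a linear program. These results assume a binary outcome and survival that is monotone in the dose. Sampling variation is handled by posterior simulation, and categorical and continuous outcomes are left open. Later work on multiarm trials identifies the effects under further assumptions \citep{luo,tong}, or bounds one stratum or contrast at a time \citep{luo,leeliu}.

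A related literature tests the exclusion restriction for an instrument. Sharp implications of \emph{individual-level} exclusion are known in considerable generality \citep{kitagawa,kwon,kaido}. For binary outcomes these coincide with the implications of the global null. For other outcomes they do not, since treatment may change the distribution within a stratum while leaving its mean fixed. The version for means was treated by \citet{huber} and \citet{laffers} for two arms under monotonicity. We know of no sharp characterization for several arms and non-binary outcomes.

Three difficulties arise. Firstly, means no longer determine distributions, so a stratum cannot be subtracted from the observed mixture as in the step-down procedure. Moreover, without monotonicity a trial with $m+1$ arms has $2^{m+1}$ strata. Theorems \ref{thm:null} and \ref{thm:test} overcome both obstacles and extend the main theorem of \citet{wang} to general outcomes, arbitrary partial monotonicity and finite samples. Secondly, the sharp lower bound on the largest effect can depend on all arms at once. Theorem \ref{thm:chain} gives it in closed form, and it can be nearly $m$ times the best pairwise bound. Thirdly, this formula is a maximum of exponentially many sums with up to $m$ terms each. Theorems \ref{thm:lcb} and \ref{thm:lower} show that sampling errors nevertheless do not accumulate. With $n$ subjects per arm and smallest survival probability $s_0$, the minimax rate is $\{\log(m+1)/(ns_0)\}^{1/2}$, for general bounded outcomes as for binary ones.

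Section \ref{sec:framework} sets out the framework. Sections \ref{sec:test} and \ref{sec:margin} treat the global null and clinically relevant effects, and Section \ref{sec:conf} gives confidence bounds and optimality results. Sections \ref{sec:ill} and \ref{sec:disc} contain illustrations and a discussion. Proofs are in the Supplementary Materials.

\section{Framework}\label{sec:framework}

\subsection{Data structure and assumptions}

The arm is $Z\in\{0,\ldots,m\}$, where $m\ge1$. Let $S(z)$ indicate survival under arm $z$. The potential outcome $Y(z)$ is defined when $S(z)=1$, and is real with a finite mean. We identify a subject's basic principal stratum with the set $G=\{z:S(z)=1\}$. Subjects are sampled independently from a population that satisfies the following.

\begin{assumption}\label{a:sutva} Consistency: $S=S(Z)$ and $Y=Y(Z)$.\end{assumption}
\begin{assumption} Randomization: $Z$ is independent of all the potential variables.\end{assumption}
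\begin{assumption}\label{a:mono} Partial monotonicity: for a known partial order $\preceq$ on the arms, $S(z)\le S(z')$ whenever $z\preceq z'$.\end{assumption}

We speak of \emph{full monotonicity} when $\preceq$ is the numerical order, as in \citet{wang}. There is \emph{no monotonicity} when distinct arms are never comparable, in which case Assumption \ref{a:mono} is empty. Intermediate cases include a placebo that is comparable with several unordered active arms, and factorial designs.

The observed data distribution is described by $\bm\nu=(\nu_0,\ldots,\nu_m)$, where
\[
\nu_z(\cdot)=P(S=1,\ Y\in\cdot\mid Z=z),\qquad s_z=\nu_z(\mathbb R),\qquad a_z=\int y\,d\nu_z .
\]
Assumption \ref{a:mono} requires $s_z\le s_{z'}$ for $z\preceq z'$. A \emph{model} for $\bm\nu$ is a law of the potential variables that satisfies Assumptions \ref{a:sutva}--\ref{a:mono} and produces $\bm\nu$.

\subsection{Causal estimands and questions}

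Write $\pi_g=P(G=g)$ and $\mu_g^z=E[Y(z)\mid G=g]$. Only pairs with $z\in g$ and $\pi_g>0$ are considered. Let $\Delta_{max}$ be the largest value of $\mu_g^{z_1}-\mu_g^{z_2}$ over all $g$ and $z_1\ge z_2$, so that $\Delta_{max}\ge0$. For a margin $\Delta\ge0$ we study
\[
\h_0(\Delta):\ |\mu_g^{z_1}-\mu_g^{z_2}|\le\Delta\ \text{ for all }g,z_1,z_2,
\qquad\qquad
\h_{0,c}(\Delta):\ \Delta_{max}\le\Delta .
\]
The global null is $\h_0=\h_0(0)$. The hypothesis $\h_{0,c}(\Delta)$ says that raising the dose has no clinically relevant benefit in any stratum. The sharp lower bound $\slb$ is the infimum of $\Delta_{max}$ over all models for $\bm\nu$. The next two notions are those of \citet{wang}.

\begin{definition}
A hypothesis is \emph{compatible} with $\bm\nu$ if it holds in some model for $\bm\nu$. A test is \emph{sharp} if its power tends to one, as the arm sizes grow, at every $\bm\nu$ with which the hypothesis is not compatible.
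\end{definition}

\section{Testing treatment effects in a multiarm trial}\label{sec:test}

\subsection{Compatibility with the global null}

Under $\h_0$ each stratum has a single mean, which we call its anchor. Let $\rho$ be the distribution of the anchor in the population, and $\lambda_z$ the part of $\rho$ contributed by those who survive under arm $z$. The outcomes in that arm are anchors plus noise of mean zero, so $\nu_z$ is more dispersed than $\lambda_z$. It turns out that nothing else about the strata needs to be recorded.

For a finite measure $\lambda$ with a finite first moment, put
\[
C_\lambda(t)=\int(y-t)_+\,d\lambda(y),\qquad B_\lambda(t)=\int(t-y)_+\,d\lambda(y).
\]
Write $\lambda\sqsubseteq_\Delta\nu$ if $\lambda$ and $\nu$ have equal mass and, for all real $t$,
\begin{equation}\label{eq:order}
C_\lambda(t)\le C_\nu(t),\qquad B_\lambda(t-\Delta)\le B_\nu(t).
\end{equation}
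For $\Delta=0$ this is the convex order. Inequalities such as $\lambda\le\rho$ are meant setwise.

\begin{theorem}\label{thm:null}
For any partial order $\preceq$ and any $\Delta\ge0$, the hypothesis $\h_0(\Delta)$ is compatible with $\bm\nu$ if and only if there are a finitely supported probability measure $\rho$ and measures $\lambda_0,\ldots,\lambda_m$ such that
\begin{equation}\label{eq:null}
\lambda_z\le\rho\ \text{ and }\ \lambda_z\sqsubseteq_\Delta\nu_z\ \text{ for all }z,\qquad \lambda_z\le\lambda_{z'}\ \text{ for all }z\preceq z'.
\end{equation}
If the outcome takes values in a finite set $\Y$, then $\rho$ can be taken to be supported on $\Y\cup(\Y-\Delta)$, and \eqref{eq:order} need only be imposed at $t\in\Y$.
\end{theorem}

For an outcome with $K$ values, \eqref{eq:null} is thus a linear system in $O(mK)$ unknowns, however many strata there are. Enumeration of response types can also be avoided in some instrumental variable problems; see \citet{kolesar}. Under full monotonicity the unknowns can be eliminated.

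\begin{corollary}\label{cor:mono}
Assume full monotonicity, and let $h_z(t)=a_z-ts_z$ and $h_{-1}=0$. Then $\h_0$ is compatible with $\bm\nu$ if and only if
\begin{equation}\label{eq:mono}
\sum_{k=0}^z|h_k(t)-h_{k-1}(t)|\le\int|y-t|\,d\nu_z(y)\qquad\text{for all }z\text{ and }t.
\end{equation}
\end{corollary}

For a binary outcome, \eqref{eq:mono} says that $a_z$ and $s_z-a_z$ are both nondecreasing in $z$. This is therefore the condition that the step-down procedure checks.

\begin{remark}
For other outcomes it is not enough to check one stratum, or one pair of arms, at a time. With $\delta_x$ denoting a point mass, take
\[
4\nu_0=\delta_1,\qquad 4\nu_1=\delta_{-1}+\delta_1,\qquad 4\nu_2=\delta_{-1}+2\delta_1,\qquad 4\nu_3=\delta_{-1}+2\delta_0+\delta_1 .
\]
Under full monotonicity, $\h_0$ forces the four stratum means to be $1,-1,1,-1$. Each lies within its own trimming bounds in every arm, and every pair of arms is compatible with no effect. Yet \eqref{eq:mono} fails at $z=3$ and $t=0$, where it reads $1\le1/2$.
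\end{remark}

\subsection{A finite-sample procedure}

Whenever sampling is considered, we assume that $Y\in[0,1]$ and condition on the arm sizes, the smallest of which is $n\geq1$. Let $\hat{\bm\nu}$ be the empirical version of $\bm\nu$, and define
\[
d(\bm\nu,\bm\nu')=\max_z\Big\{|s_z-s_z'|+\int_0^1\big|\nu_z([0,y])-\nu_z'([0,y])\big|\,dy\Big\}.
\]
This is the largest Wasserstein distance between corresponding arms when death is coded as the outcome $2$. Let $\N$ be the set of observed data distributions, with outcomes in $[0,1]$, that are compatible with the hypothesis under test.

\begin{theorem}\label{thm:test}
Consider $\h_0(\Delta)$ or $\h_{0,c}(\Delta)$ under any partial order. Let $c_\alpha=[2\log\{2(m+1)/\alpha\}/n]^{1/2}$, and reject when $d(\hat{\bm\nu},\N)>c_\alpha$.
\begin{enumerate}
\item[(a)] The test has level $\alpha$ for every $n$.
\item[(b)] Its power is at least $1-\beta$ whenever $d(\bm\nu,\N)>c_\alpha+c_\beta$, and it is sharp.
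\item[(c)] For $\h_0(\Delta)$, the statistic is the value of a linear program with $O(mK)$ variables and $O(m^2K)$ constraints, where $K$ is two plus the number of distinct observed outcomes.
\end{enumerate}
\end{theorem}

\begin{remark}
Some restriction on the tails is unavoidable, by the argument of \citet{bahadur}. In any model, replace the law $Q$ of $Y(z)$ in each stratum by $(1-\eta)Q+\eta\delta_y$, with $y$ chosen to make the mean zero. Then $\h_0$ holds, and the law of each observation moves by at most $\eta$ in total variation. Letting $\eta\to0$ shows that a test of level $\alpha$ for unrestricted outcomes has power at most $\alpha$.
\end{remark}

\section{Testing clinically relevant treatment effects in a multiarm trial}\label{sec:margin}

\subsection{A chain formula under full monotonicity}

Assume full monotonicity and $s_0>0$. For a measure $\lambda$ of mass $s$, let
\[
L_\lambda(u)=\int_0^uF_\lambda^{-1}(v)\,dv\quad(0\le u\le s),\qquad F_\lambda^{-1}(v)=\inf\{y:\lambda((-\infty,y])\ge v\}.
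\]
Thus $L_\lambda(u)$ is the total outcome in the lowest portion of $\lambda$ of mass $u$. We write $L_z,B_z,C_z$ when $\lambda=\nu_z$. For $j<z$, the trimming bound of \citet{zhang} and \citet{lee} is
\begin{equation}\label{eq:lee}
E[Y(z)-Y(j)\mid S(j)=1]\ \ge\ \ell_{jz}\equiv\{L_z(s_j)-a_j\}/s_j .
\end{equation}

Consider three arms first. Each of $\ell_{01},\ell_{02},\ell_{12}$ is a lower bound on $\Delta_{max}$, but there is one more. Add the total effect of arm 1 against arm 0 among survivors of arm 0 to the total effect of arm 2 against arm 1 among survivors of arm 1. For the always-survivors the two effects telescope to a single contrast. Hence $s_0\ell_{01}+s_1\ell_{12}\le s_1\Delta_{max}$. The next theorem shows that inequalities of this kind exhaust the information in the data.

\begin{theorem}\label{thm:chain}
Under full monotonicity, for any outcome with a finite mean,
\begin{equation}\label{eq:chain}
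\slb=\max\Big\{0,\ \max_{j_1<\cdots<j_{p+1}}\ \sum_{l=1}^p\frac{s_{j_l}}{s_{j_p}}\,\ell_{j_lj_{l+1}}\Big\},
\end{equation}
where the inner maximum is over all chains of arms with $p\ge1$. The bound is attained by a model, so $\h_{0,c}(\Delta)$ is compatible with $\bm\nu$ if and only if $\Delta\ge\slb$.
\end{theorem}

Given the pairwise bounds, Algorithm \ref{alg} evaluates \eqref{eq:chain} in $O(m^2)$ operations.

\begin{algorithm}
\caption{\ A longest-path algorithm for $\slb$}\label{alg}
\begin{enumerate}
\item Set $D_0=0$.
\item For $z=1,\ldots,m$, set $D_z=\max\{0,\ \max_{j<z}(D_j+s_j\ell_{jz})\}$.
\item Report $\max\{0,\ \max_{j<z}(D_j/s_j+\ell_{jz})\}$, the maximum being over both $j$ and $z$.
\end{enumerate}
\end{algorithm}

\begin{corollary}\label{cor:K}
If the outcome takes $K$ values, chains of at most $K$ arms suffice in \eqref{eq:chain}. For a binary outcome, with $b_z=P(S=1,Y=0\mid Z=z)$,
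\[
\slb=\max_{j\le z}\ (b_j-b_z)/s_j .
\]
\end{corollary}

The last formula solves the linear program of \citet{wang} explicitly. Section \ref{sec:ill} shows that the number $K$ cannot be reduced.

\subsection{Weaker monotonicity assumptions}

For $\h_{0,c}(\Delta)$, the anchor of a stratum must be allowed to fall as the dose rises.

\begin{theorem}\label{thm:weak}
\begin{enumerate}
\item[(a)] With no monotonicity, $\h_{0,c}(\Delta)$ is compatible with $\bm\nu$ if and only if there are finitely supported probability measures $\rho_0,\ldots,\rho_m$, stochastically nonincreasing in $z$, and measures $\lambda_z\le\rho_z$ with $\lambda_z\sqsubseteq_\Delta\nu_z$ for all $z$. The last assertion of Theorem \ref{thm:null}, and Theorem \ref{thm:test}(c), also hold in this case.
\item[(b)] When the partial order is part of the input, deciding whether $\h_{0,c}(0)$ is compatible with $\bm\nu$ is NP-hard. This is so even if every $\nu_z$ has a single atom.
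\end{enumerate}
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, therefore, the one-sided hypothesis has no tractable counterpart of Theorem \ref{thm:null} that covers all partial orders.

\section{Confidence bounds for the largest effect}\label{sec:conf}

We return to full monotonicity with $s_0>0$. The trimmed means in \eqref{eq:chain} can be replaced by optimization over thresholds. A \emph{scheme} $\sigma$ is a chain $j_1<\cdots<j_{p+1}$ together with numbers $t_1,\ldots,t_{p+1}$. Its value is
\begin{equation}\label{eq:V}
V_\sigma=\sum_{l=1}^p\big\{(t_{l+1}-t_l)s_{j_l}-C_{j_l}(t_l)\big\}-B_{j_{p+1}}(t_{p+1}),
\end{equation}
and we put $s_\sigma=s_{j_p}$. By Lemma \ref{lem:prune} in the Supplementary Materials, $\slb=\max\{0,\max_\sigma V_\sigma/s_\sigma\}$.

Let $\epsilon=\epsilon_\alpha=[2\log\{9(m+1)/\alpha\}/n]^{1/2}$, and for $x\ge0$ define
\[
x^+=(\sqrt x+\epsilon)^2,\qquad x^-=\{(\sqrt x-\epsilon)_+\}^2 .
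\]
Let $\underline V_\sigma$ be \eqref{eq:V} with $s$, $C$, $B$ replaced by $\hat s^-$, $\hat C^+$, $\hat B^+$, where hats denote empirical versions. Let $q$ be the smallest of $1,2,4,\ldots$ with $q\ge1/\epsilon$. Our confidence bound is
\[
\underline\Delta_\alpha=\max\big\{0,\ \max_\sigma\underline V_\sigma/\hat s^+_{j_p}\big\},
\]
where $\sigma$ ranges over schemes with $t_1<\cdots<t_{p+1}$ in $\{0,1/q,\ldots,1\}$. The empirical survival rates need not be monotone.

\begin{theorem}\label{thm:lcb}
Assume full monotonicity and $Y\in[0,1]$. For all $m$, $n$ and $0<\beta\le\alpha<1$,
\[
P(\underline\Delta_\alpha\le\slb)\ge1-\alpha,\qquad
P\big(\underline\Delta_\alpha\ge\slb-34\,\epsilon_\beta/\sqrt{s_0}\big)\ge1-\beta .
\]
In particular, rejecting $\h_{0,c}(\Delta)$ when $\underline\Delta_\alpha>\Delta$ gives a sharp test of level $\alpha$.
\end{theorem}

The reason that errors do not accumulate is that an arm belongs in an optimal chain only if its term $C_{j_l}(t_l)$ is small, and small terms are estimated precisely. To compute the bound, run the recursion
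\[
W(j,t')=\max_{t<t'}\Big[(t'-t)\hat s_j^--\hat C_j^+(t)+\max\{0,\max_{i<j}W(i,t)\}\Big]
\]
over the grid, with $\max\emptyset=-\infty$. Then maximize $\{W(j,t)-\min_{z>j}\hat B_z^+(t)\}/\hat s_j^+$ over $j<m$ and $t$, and take the positive part. This takes $O(mq^2)=O(mn)$ operations.

A standard mixture argument shows that neither of our rates can be improved.

\begin{theorem}\label{thm:lower}
Let every arm have $n$ subjects. Fix $\Delta\in[0,1/2]$ and $s\in(0,1]$, and put
\[
\gamma=\min\Big[\frac14,\ \Big\{\frac{3\log(1+m/4)}{16ns}\Big\}^{1/2}\Big].
\]
For any partial order and any level $\alpha$ test of $\h_0(\Delta)$ or $\h_{0,c}(\Delta)$, there is a $\bm\nu$ with a binary outcome and $s_0=\cdots=s_m=s$ at which the power is at most $\alpha+1/4$, although
\begin{enumerate}
\item[(a)] $\slb=\Delta+\gamma$, if monotonicity is full;
\item[(b)] $d(\bm\nu,\N)\ge\gamma/2$, if $s=1$.
\end{enumerate}
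\end{theorem}

Fix error probabilities with $\alpha+\beta<3/4$, and a margin of at most $1/2$. Up to constant factors and truncation at a constant, the smallest uniformly detectable excess $\slb-\Delta$ is then $\{\log(m+1)/(ns_0)\}^{1/2}$. Likewise, the smallest uniformly detectable distance from the null is $\{\log(m+1)/n\}^{1/2}$ under every partial order.

\section{Illustrations}\label{sec:ill}

\subsection{A trial in which every arm is needed}

Let $0<s_0<\cdots<s_m\le1$, $s_{-1}=0$ and $\pi_k=s_k-s_{k-1}$. For $0<m\gamma\le\min_k\pi_k$, take
\[
\nu_z=\sum_{k\le z}\pi_k\delta_k+z\gamma(\delta_z-\delta_{z-1}),
\]
so that the outcome has $m+1$ values. Then $s_j\ell_{jz}$ equals $\gamma$ if $z=j+1$, and equals $-j\gamma$ if $z>j+1$. Suppose that the survival probabilities are close enough to make $z/s_{z-1}$ strictly increasing in $z\geq1$. Theorem \ref{thm:chain} gives $\slb=m\gamma/s_{m-1}$, and only the chain through all $m+1$ arms attains it. The best pairwise bound is $\gamma/s_0$. The ratio of the two can be arbitrarily close to $m$, which by \eqref{eq:chain} is the largest possible.

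\subsection{The examples of Wang, Richardson and Zhou}

In Remark 3 of \citet{wang}, the survival probabilities are $(0.3,0.6,0.9)$ and $(b_0,b_1,b_2)=(0.21,0.60,0.45)$. Corollary \ref{cor:K} gives $(0.60-0.45)/0.6=0.25$, the value they found graphically.

In their HVTN 503 data, the three arms have 396, 110 and 287 subjects once missing outcomes are removed. Of these, 33, 16 and 44 were infected, and 4, 0 and 0 had a median CD4 count of at most 200 cells/mm$^3$. The plug-in value of $\slb$ is therefore $4/33=0.12$. Our finite-sample bound $\underline\Delta_{0.05}$ is zero for a trial of this size.

\section{Discussion}\label{sec:disc}

Sharp joint testing under truncation by death requires neither a binary outcome nor monotone survival. Monotonicity still matters for quantifying the largest effect, where it gives a closed form and an optimal rate on the scale of the effect itself.

Several limitations remain. Our constants are conservative, so Theorems \ref{thm:test} and \ref{thm:lcb} are optimal in rate only. Without full monotonicity, the power guarantee is stated in terms of the distance $d$, and we have not determined a rate for estimating $\slb$. Finally, baseline covariates could tighten the bounds, and we have not used them.

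\clearpage
\begin{center}{\LARGE Supplementary Materials}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\section*{Proofs of theorems and lemmas}

\subsection{A decomposition lemma}

For a measure $\lambda$ of mass $s$, the function $L_\lambda$ is convex, and for $0\le u\le s$,
\begin{equation}\label{eq:dual}
L_\lambda(u)=\sup_t\{tu-B_\lambda(t)\},\qquad L_\lambda(s)-L_\lambda(u)=\inf_t\{C_\lambda(t)+t(s-u)\}.
\end{equation}
The first identity follows from $B_\lambda(t)=\int_0^s\{t-F_\lambda^{-1}(v)\}_+\,dv$, and the second from $C_\lambda(t)-B_\lambda(t)=L_\lambda(s)-ts$. If $\lambda$ is supported in a compact set $\Y$, both extrema are attained at a quantile or an endpoint of the support, and hence in $\Y$.

We use the following classical theorem (\citealp{strassen}; \citealp[Section 3.A]{shaked}). Suppose that $\lambda'$ and $\nu$ have mass $s$ and finite first moments, and that $L_{\lambda'}\ge L_\nu$ on $[0,s]$ with equality at $s$. Then $\nu=\int Q(x,\cdot)\,d\lambda'(x)$ for a Markov kernel $Q$ such that $Q(x,\cdot)$ has mean $x$ for $\lambda'$-almost every $x$. This is the case $\Delta=0$ of the next lemma. See \citet{cross} for the closely related identification region of the means of mixture components.

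\begin{lemma}\label{lem:split}
Let $\lambda=\sum_iw_i\delta_{r_i}$ be a finite sum with $w_i>0$, where the $r_i$ need not be distinct. Let $\nu$ have the same mass $s$ and a finite first moment, and put $D=L_\nu(s)-L_\lambda(s)$. For $\Delta\ge0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\nu=\sum_iw_iQ_i$, where $Q_i$ is a probability measure with mean in $[r_i,r_i+\Delta]$.
\item[(ii)] $\lambda\sqsubseteq_\Delta\nu$.
\item[(iii)] $L_\nu(u)\le L_\lambda(u)+\min(\Delta u,D)$ for all $u\in[0,s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality shows that (i) implies (ii). Given (ii), the first identity in \eqref{eq:dual} yields $L_\nu(u)\le L_\lambda(u)+\Delta u$, and the second yields $L_\nu(u)\le L_\lambda(u)+D$. This is (iii).

Assume (iii). Taking $u=0$ and $u=s$ gives $0\le D\le\Delta s$. Order the $r_i$ increasingly and set
\[
\mu_i=\min\{r_i+\Delta,\ \max(r_i,\tau)\},
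\]
where by continuity $\tau$ can be chosen so that $\sum_iw_i(\mu_i-r_i)=D$. The $\mu_i$ are nondecreasing. They equal $r_i+\Delta$ on an initial block of indices, $\tau$ on a middle block, and $r_i$ on a final block, where some blocks may be empty.

Let $\lambda'=\sum_iw_i\delta_{\mu_i}$. Then $L_{\lambda'}(s)=L_\nu(s)$, and there are $u_1\le u_2$ such that $L_{\lambda'}$ equals $L_\lambda(u)+\Delta u$ on $[0,u_1]$, equals $L_\lambda(u)+D$ on $[u_2,s]$, and is affine on $[u_1,u_2]$. By (iii), $L_{\lambda'}\ge L_\nu$ on the two outer intervals. By convexity of $L_\nu$, the same holds on the middle one. Strassen's theorem now gives (i) with $Q_i=Q(\mu_i,\cdot)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:null} and Corollary \ref{cor:mono}}\label{sec:pfnull}

\emph{Necessity.} In a model satisfying $\h_0(\Delta)$, let $r_g=\min_{z\in g}\mu_g^z$, and choose $r_\emptyset$ arbitrarily. Put
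\[
\rho=\sum_g\pi_g\delta_{r_g},\qquad\lambda_z=\sum_{g\ni z}\pi_g\delta_{r_g}.
\]
Then $\lambda_z\le\rho$, and Assumption \ref{a:mono} gives $\lambda_z\le\lambda_{z'}$ for $z\preceq z'$. The measure $\nu_z$ is a mixture with weights $\pi_g$, $g\ni z$, of laws with means $\mu_g^z\in[r_g,r_g+\Delta]$. Hence $\lambda_z\sqsubseteq_\Delta\nu_z$ by Lemma \ref{lem:split}.

\emph{Sufficiency.} Given \eqref{eq:null}, Lemma \ref{lem:split} provides $\nu_z=\sum_x\lambda_z(\{x\})Q_{z,x}$, where $Q_{z,x}$ has mean in $[x,x+\Delta]$. Draw $X\sim\rho$ and an independent uniform variable $\xi$ on $(0,1)$, and set
\[
S(z)=I\big[\xi\le\lambda_z(\{X\})/\rho(\{X\})\big].
\]
Given $(X,\xi)$, draw $Y(z)$ from $Q_{z,X}$ for each $z$ with $S(z)=1$. This produces $\bm\nu$ and satisfies Assumption \ref{a:mono}. Since $G$ is a function of $(X,\xi)$, each $\mu_g^z$ lies in $[\bar x_g,\bar x_g+\Delta]$, where $\bar x_g=E[X\mid G=g]$. Thus $\h_0(\Delta)$ holds.

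\emph{Finite support.} Suppose that $\lambda$ and $\nu$ have mass $s$, that $\nu$ is supported in the finite set $\Y$, and that \eqref{eq:order} holds at $t\in\Y$. The left sides of \eqref{eq:order} are convex in $t$, and the right sides are affine between consecutive points of $\Y$. So \eqref{eq:order} holds on $[\min\Y,\max\Y]$. Outside this interval, $C_\nu$ has slope $-s$ on the left and $0$ on the right, while the slopes of $C_\lambda$ lie in $[-s,0]$. Likewise $B_\nu$ has slopes $0$ and $s$, while those of $B_\lambda$ lie in $[0,s]$. Hence \eqref{eq:order} holds for all $t$.

In the proof of necessity, all anchors can be taken in $[\min\Y,\max\Y]$. \emph{Spread} them onto the grid $\Y\cup(\Y-\Delta)$: move each mass that is off the grid to the two neighbouring grid points, in the proportions that preserve its mean. Spreading is linear and positive, and preserves mass, so it preserves setwise inequalities. It also preserves integrals of functions that are affine between neighbouring grid points. These include $(y-t)_+$ and $(t-\Delta-y)_+$ for $t\in\Y$. The spread measures therefore satisfy \eqref{eq:null}. \qed

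\begin{proof}[Proof of Corollary \ref{cor:mono}]
The nonempty strata are $\{k,\ldots,m\}$, with probabilities $\pi_k=s_k-s_{k-1}$, where $s_{-1}=a_{-1}=0$. Under $\h_0$, if $\mu_k$ is the common mean in stratum $k$, then $h_k(t)-h_{k-1}(t)=\pi_k(\mu_k-t)$. Jensen's inequality gives \eqref{eq:mono}.

Conversely, adding and subtracting $h_z(t)$ in \eqref{eq:mono} gives
\[
\sum_{k\le z}\{h_k(t)-h_{k-1}(t)\}_+\le C_{\nu_z}(t),\qquad\sum_{k\le z}\{h_{k-1}(t)-h_k(t)\}_+\le B_{\nu_z}(t).
\]
Letting $t\to\infty$ in the first and $t\to-\infty$ in the second shows that $a_k=a_{k-1}$ whenever $\pi_k=0$. For the other $k$, put $\mu_k=(a_k-a_{k-1})/\pi_k$. The display then says that $\lambda_z=\sum_{k\le z}\pi_k\delta_{\mu_k}$ satisfies $\lambda_z\sqsubseteq_0\nu_z$. Apply Theorem \ref{thm:null} with $\rho=\lambda_m+(1-s_m)\delta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:test}}\label{sec:pftest}

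Code death as the outcome $2$. In each arm, the empirical distribution function deviates from the true one by more than $x$ somewhere with probability at most $2e^{-2nx^2}$ \citep{massart}. Integrating over $[0,2]$ and taking a union bound gives $P\{d(\hat{\bm\nu},\bm\nu)>c_\alpha\}\le\alpha$. Part (a) and the power bound in (b) follow from the triangle inequality.

For sharpness it remains to show that $\N$ is closed. Models are laws on the compact space $([0,1]\cup\{2\})^{m+1}$, on which $I(G=g)$ is continuous. Assumption \ref{a:mono} sets some $\pi_g$ to zero. Either hypothesis is a finite list of inequalities $E[\{Y(z_1)-Y(z_2)-\Delta\}I(G=g)]\le0$. The null models thus form a weakly compact set. Since $d$ metrizes weak convergence of the marginals, $\N$ is compact.

For (c), let $\Y$ consist of $0$, $1$ and the observed outcomes. Take $\bm\nu'\in\N$ and spread each $\nu_z'$ onto $\Y$. The result lies in $\N$, because spreading the potential outcomes changes neither the strata nor their means. Between neighbouring points of $\Y$, spreading replaces the distribution function by its average, while the empirical distribution function is constant there. Hence the distance to $\hat{\bm\nu}$ does not increase, and we may minimize over $\bm\nu'$ supported in $\Y$. By Theorem \ref{thm:null}, membership in $\N$ is then a linear system in the masses of $\bm\nu'$, $\rho$ and the $\lambda_z$. The objective is a maximum of sums of absolute values of affine functions of these masses. This gives a linear program of the stated size. \qed

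\subsection{Proof of Theorem \ref{thm:chain}}

Let $\Delta^*$ be the right side of \eqref{eq:chain}. Index the strata $\{k,\ldots,m\}$ by $k$, with $\pi_k=s_k-s_{k-1}$ and $s_{-1}=0$, and omit those with $\pi_k=0$.

\emph{Validity.} In any model, \eqref{eq:lee} gives $s_j\ell_{jz}\le\sum_{k\le j}\pi_k(\mu_k^z-\mu_k^j)$. Sum this along a chain. For $k\le j_p$, let $j(k)$ be the first arm of the chain that is at least $k$. The terms for stratum $k$ telescope, so
\[
\sum_{l=1}^ps_{j_l}\ell_{j_lj_{l+1}}\le\sum_{k\le j_p}\pi_k\big(\mu_k^{j_{p+1}}-\mu_k^{j(k)}\big)\le s_{j_p}\Delta_{max}.
\]
Hence $\Delta_{max}\ge\Delta^*$.

\emph{Attainment.} By induction, $D_z$ in Algorithm \ref{alg} is the largest value of $\sum_ls_{j_l}\ell_{j_lj_{l+1}}$ over chains ending at $z$, the empty sum included. The algorithm therefore reports $\Delta^*$. Put $A_z=a_z-D_z$ and $A_{-1}=0$. We claim that
\begin{equation}\label{eq:points}
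L_z(s_j)-A_j\le\min(\Delta^*s_j,\ D_z)\qquad(-1\le j\le z).
\end{equation}
For $0\le j<z$, the left side is $D_j+s_j\ell_{jz}$, and the claim follows from Steps 2 and 3. For $j=-1$ both sides are zero. For $j=z$ the left side is $D_z$. This is either zero or of the form $D_i+s_i\ell_{iz}$ with $i<z$, so it is at most $\Delta^*s_z$.

Let $R_z$ be the greatest convex function on $[0,s_z]$ with $R_z(s_j)\le A_j$ for $-1\le j\le z$. By \eqref{eq:points}, the convex functions $L_z(u)-\Delta^*u$ and $L_z(u)-D_z$ satisfy these constraints. Therefore
\begin{equation}\label{eq:gcm}
L_z(u)\le R_z(u)+\min(\Delta^*u,\ D_z)\qquad(0\le u\le s_z).
\end{equation}
In particular, $R_z(0)=0$ and $R_z(s_z)=a_z-D_z$.

The function $R_z$ is affine on each $[s_{k-1},s_k]$. Its slope there is given by the max--min formula of isotonic regression \citep{robertson}:
\[
r_k^z=\max_{-1\le i<k}\ \min_{k\le j\le z}\ \frac{A_j-A_i}{s_j-s_i}.
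\]
Indeed, the line extending this piece lies below all the points $(s_j,A_j)$, and it passes through two of them with indices $i^*<k\le j^*$. For $i=i^*$ the inner minimum equals the slope of the line. For every $i$, the term with $j=j^*$ is at most that slope. The formula shows that $r_k^z$ is nonincreasing in $z$.

Since the slopes are nondecreasing in $k$, we have $R_z=L_{\lambda_z}$ for $\lambda_z=\sum_{k\le z}\pi_k\delta_{r_k^z}$. Thus \eqref{eq:gcm} is condition (iii) of Lemma \ref{lem:split}. It follows that $\nu_z=\sum_{k\le z}\pi_kQ_k^z$, where $Q_k^z$ has mean $\mu_k^z\in[r_k^z,r_k^z+\Delta^*]$. Give $Y(z)$ the law $Q_k^z$ in stratum $k$, independently over $z$. This is a model for $\bm\nu$, and for $z_1\ge z_2\ge k$,
\[
\mu_k^{z_1}\le r_k^{z_1}+\Delta^*\le r_k^{z_2}+\Delta^*\le\mu_k^{z_2}+\Delta^*.
\]
Hence $\Delta_{max}\le\Delta^*$ in this model. \qed

\subsection{Pruning of chains and proof of Corollary \ref{cor:K}}

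For a scheme, put $w_1=s_{j_1}$ and $w_l=s_{j_l}-s_{j_{l-1}}$ for $2\le l\le p$. These weights are nonnegative and sum to $s_\sigma$. Summation by parts turns \eqref{eq:V} into
\begin{equation}\label{eq:V2}
V_\sigma=t_{p+1}s_\sigma-B_{j_{p+1}}(t_{p+1})-\sum_{l=1}^p\{C_{j_l}(t_l)+t_lw_l\}.
\end{equation}

\begin{lemma}\label{lem:prune}
Assume full monotonicity and that the outcome lies in a compact set $\Y$.
\begin{enumerate}
\item[(a)] $\slb=\max\{0,\max_\sigma V_\sigma/s_\sigma\}$, and the thresholds may be restricted to $\Y$.
\item[(b)] Suppose that the maximum of $V_\sigma/s_\sigma$ over schemes with thresholds in a given finite set is positive. Then it is attained by such a scheme for which
\begin{equation}\label{eq:prune}
C_{j_l}(t_l)<(t_{l+1}-t_l)w_l\qquad(l=1,\ldots,p).
\end{equation}
In particular, $t_1<\cdots<t_{p+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed chain, the thresholds in \eqref{eq:V2} can be optimized separately. By \eqref{eq:dual}, the maximum is
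\[
L_{j_{p+1}}(s_{j_p})-a_{j_1}-\sum_{l=2}^p\{a_{j_l}-L_{j_l}(s_{j_{l-1}})\}=\sum_{l=1}^ps_{j_l}\ell_{j_lj_{l+1}}.
\]
Part (a) now follows from Theorem \ref{thm:chain}.

For (b), take a maximizer with the smallest $p$. If $p=1$, then \eqref{eq:prune} follows from $V_\sigma>0$. If $p\ge2$, delete a pair $(j_l,t_l)$ with $l\le p$. By \eqref{eq:V}, this adds $C_{j_l}(t_l)-(t_{l+1}-t_l)w_l$ to $V_\sigma$, and it does not increase $s_\sigma$. The added quantity must be negative, since otherwise the shorter scheme would also be a maximizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
If $\slb=0$, the first assertion is trivial. Otherwise Lemma \ref{lem:prune} gives an optimal scheme with strictly increasing thresholds in $\Y$, so $p+1\le K$. For a binary outcome the only such schemes have $p=1$, $t_1=0$ and $t_2=1$. Their value is $s_j-a_j-b_z=b_j-b_z$, where $j<z$ are the two arms. The terms with $j=z$ in the corollary supply the value zero.
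\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

(a) In a model satisfying $\h_{0,c}(\Delta)$, define for nonempty $g$
\[
r_g^z=\min\{\mu_g^j:\ j\in g,\ j\le\max(z,\min g)\},
\]
and let $r_\emptyset^z$ be a constant. Then $r_g^z$ is nonincreasing in $z$, and $\mu_g^z\in[r_g^z,r_g^z+\Delta]$ for $z\in g$. By Lemma \ref{lem:split}, the measures $\rho_z=\sum_g\pi_g\delta_{r_g^z}$ and $\lambda_z=\sum_{g\ni z}\pi_g\delta_{r_g^z}$ have the required properties.

Conversely, take independent uniform variables $\xi,\xi'$ and let $X_z=F_{\rho_z}^{-1}(\xi')$, so that $X_0\ge\cdots\ge X_m$. Construct $S(z)$ and $Y(z)$ as in Section \ref{sec:pfnull}, with $(X_z,\rho_z)$ in place of $(X,\rho)$. This is a model for $\bm\nu$. In it, $\mu_g^z$ exceeds $E[X_z\mid G=g]$ by an amount in $[0,\Delta]$. These conditional means are nonincreasing in $z$, so $\Delta_{max}\le\Delta$.

Spreading preserves stochastic order, because the linear interpolant of a nondecreasing function is nondecreasing. On a finite grid, stochastic order is a system of linear inequalities. The finite-support argument of Section \ref{sec:pfnull} and the linear program of Section \ref{sec:pftest} therefore carry over.

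(b) A graph has fractional chromatic number at most $\kappa\ge1$ if and only if some random independent set contains each vertex with probability at least $1/\kappa$. By random deletion of vertices, ``at least'' may be replaced by ``exactly.'' Deciding this for a given graph and rational $\kappa$ is NP-hard (\citealp{lund}; \citealp[Chapter 3]{scheinerman}).

Given a graph, first create one arm for each vertex, with constant outcome $0$. Then, for the edges $e_i=\{u,v\}$ in turn, $i=1,2,\ldots$, append two arms $(e_i,u)$ and $(e_i,v)$ with constant outcomes $-2i$ and $-2i+1$. Give every arm survival probability $1/\kappa$. Let the only relations between distinct arms be $v\preceq(e,v)$ for $v\in e$.

In any model, $S(v)=S((e,v))$ almost surely, because the two variables are ordered and have the same mean. A later arm has a larger outcome than an earlier one only when they are the two arms of an edge. Hence $\Delta_{max}=0$ if and only if $\{v:S(v)=1\}$ is almost surely an independent set. Conversely, any random independent set with inclusion probabilities $1/\kappa$ defines such a model. So $\h_{0,c}(0)$ is compatible exactly when the fractional chromatic number is at most $\kappa$. \qed

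\subsection{Proof of Theorem \ref{thm:lcb}}

\begin{lemma}\label{lem:conc}
With probability at least $1-\alpha$, the inequality $|\sqrt{\hat x}-\sqrt x|\le\epsilon_\alpha$ holds simultaneously for $x=s_z$, $B_z(t)$ and $C_z(t)$, for all $z$ and all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\hat\theta$ be a binomial proportion with mean $\theta$, based on at least $n$ trials. The Kullback--Leibler divergence between the corresponding Bernoulli laws is at least $J=(\sqrt{\hat\theta}-\sqrt\theta)^2$. Chernoff's bound thus gives $P(nJ>x)\le2e^{-x}$, and so
\[
E\,e^{nJ/2}\le1+\int_0^\infty e^{-x/2}\,dx=3 .
\]
Apply this to $\theta(y)=\nu_z((y,1])$, and put $H=\int_0^1J(y)\,dy$. Jensen's inequality gives $E\,e^{nH/2}\le3$, so $P(H>\epsilon^2)\le3e^{-n\epsilon^2/2}$. Since $C_z(t)=\int_t^1\theta(y)\,dy$, the triangle inequality in $L^2[t,1]$ gives $|\hat C_z(t)^{1/2}-C_z(t)^{1/2}|\le H^{1/2}$ for every $t$. The same argument applies to $B_z(t)=\int_0^t\nu_z([0,y])\,dy$ and, without integration, to $s_z$. The total failure probability is at most $9(m+1)e^{-n\epsilon^2/2}=\alpha$.
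\end{proof}

On the event of Lemma \ref{lem:conc}, each of these quantities satisfies
\begin{equation}\label{eq:pm}
x-4\epsilon\sqrt x\ \le\ \hat x^-\ \le\ x\ \le\ \hat x^+\ \le\ x+4\epsilon\sqrt x+4\epsilon^2 .
\end{equation}

\emph{Coverage.} For increasing thresholds, \eqref{eq:pm} and Lemma \ref{lem:prune}(a) give $\underline V_\sigma\le V_\sigma\le\slb\,s_\sigma\le\slb\,\hat s_{j_p}^+$. Hence $\underline\Delta_\alpha\le\slb$.

\emph{Accuracy.} Increasing $\epsilon$ lowers the numerators, raises the denominators and coarsens the grid, so $\underline\Delta_\alpha\ge\underline\Delta_\beta$. We may therefore take $\beta=\alpha$ and work on the event of Lemma \ref{lem:conc}. Put $\eta=\epsilon/\sqrt{s_0}$. We may assume that $\slb>34\eta$, and then $\eta<1$ because $\slb\le1$.

Let $q'$ be the power of two with $1/\eta\le q'<2/\eta$. Since $\eta\ge\epsilon$, it divides $q$. Take an optimal scheme with thresholds in $[0,1]$. Round $t_1,\ldots,t_p$ up and $t_{p+1}$ down to multiples of $1/q'$. The functions $C_z$ are nonincreasing and the functions $B_z$ are nondecreasing, so by \eqref{eq:V2} the ratio $V_\sigma/s_\sigma$ falls by at most $2/q'\le2\eta$. Lemma \ref{lem:prune}(b) now provides a scheme on this grid that satisfies \eqref{eq:prune} and, writing $s=s_\sigma$,
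\[
V_\sigma/s\ge\slb-2\eta>0,\qquad p\le q'<2/\eta .
\]
This scheme is among those that define $\underline\Delta_\alpha$. By \eqref{eq:prune} and the Cauchy--Schwarz inequality,
\[
\sum_{l=1}^pC_{j_l}(t_l)^{1/2}\le\Big\{\sum_l(t_{l+1}-t_l)\Big\}^{1/2}\Big(\sum_lw_l\Big)^{1/2}\le\sqrt s .
\]
Also $s_{j_l}\le s$ for $l\le p$, and $B_{j_{p+1}}(t_{p+1})\le s$ because $V_\sigma>0$. Apply \eqref{eq:pm} to the three kinds of term in \eqref{eq:V}, and use $\epsilon\le\eta\sqrt s$. This gives
\[
V_\sigma-\underline V_\sigma\le4\epsilon\sqrt s+(4\epsilon\sqrt s+4p\epsilon^2)+(4\epsilon\sqrt s+4\epsilon^2)\le24\eta s,\qquad\hat s_{j_p}^+\le(1+8\eta)s .
\]
Since $0\le\slb-26\eta\le1$, we conclude that
\[
\underline\Delta_\alpha\ge\frac{\slb-26\eta}{1+8\eta}\ge\slb-34\eta .
\]
Sharpness follows from Theorem \ref{thm:chain} on letting $\beta=1/n\to0$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

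Let $\bm\nu^0$ have survival probability $s$ in every arm, and binary outcomes whose mean among survivors is $1/4$ in arm $0$ and $\theta=1/4+\Delta$ in the other arms. A model in which the same subjects survive in every arm shows that $\bm\nu^0\in\N$, for either hypothesis and any partial order. For $i=1,\ldots,m$, obtain $\bm\nu^i$ by raising the mean in arm $i$ to $\theta+\gamma\le1$.

Under full monotonicity there is only one surviving stratum, so $\slb=\Delta+\gamma$ at $\bm\nu^i$. This is (a). For (b), write $b_z=s_z-a_z$. Every $\bm\nu'\in\N$ satisfies $a_i'+b_0'\le1+\Delta$, because $S(i)Y(i)+S(0)\{1-Y(0)\}$ has mean at most $1+\Delta$ in each stratum. When $s=1$, we have $a_i+b_0=1+\Delta+\gamma$ at $\bm\nu^i$. Since $b_z=\int_0^1\nu_z([0,y])\,dy$, each of $|a_i-a_i'|$ and $|b_0-b_0'|$ is at most $d(\bm\nu^i,\bm\nu')$. Hence $d(\bm\nu^i,\N)\ge\gamma/2$.

Finally, let $\Lambda_i$ be the likelihood ratio of $\bm\nu^i$ to $\bm\nu^0$ for the whole trial. Under $\bm\nu^0$ the $\Lambda_i$ are independent with mean one, and
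\[
E\Lambda_i^2=\Big\{1+\frac{s\gamma^2}{\theta(1-\theta)}\Big\}^n\le\exp(16ns\gamma^2/3)\le1+m/4 .
\]
Their average $\bar\Lambda$ therefore has variance at most $1/4$. The average power of a level $\alpha$ test over $\bm\nu^1,\ldots,\bm\nu^m$ is at most $\alpha+E|\bar\Lambda-1|/2\le\alpha+1/4$. So the power is at most $\alpha+1/4$ at one of them. \qed

\end{document}
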